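\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\op}{\textup{op}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bl}{{\bullet}}
\newcommand{\wh}{{\circ}}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp coskeletality bounds for higher Segal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper or lower $d$-Segal object with $m$-truncated values is $(d{+}m{+}1)$-coskeletal, and an $N$-coskeletal simplicial object, truncated or not, is upper or lower $d$-Segal as soon as a single cube is cartesian.
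For every nontrivial higher Segal condition and all $m$ and $N$, we show that the first bound is optimal and find the least simplicial dimension in which the condition can be tested.
\end{abstract}

\maketitle

An $N$-coskeletal simplicial object can be recovered from its terms of dimension at most $N$, whereas a higher Segal condition imposes a constraint in every large dimension.
For simplicial sets the two notions are closely tied.
Extending the classical case of nerves of categories and the case of $2$-Segal sets,\footnote{\cite[Corollary 1.7]{BOORS}, \cite[\S4.1]{Stern}} Hackney proved that an upper or lower $d$-Segal set is $(d{+}1)$-coskeletal, and that for a $(d{+}2)$-coskeletal simplicial set the condition need only be checked in dimensions $d+1$ and $d+2$ \cite[Theorem 25]{Hackney}.
He also showed that both assertions fail for simplicial spaces \cite[Remark 26]{Hackney}.

Here we determine what is true for simplicial objects in an $\infty$-category.
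Fix the upper or the lower $d$-Segal condition.
It says that certain $(k{+}1)$-dimensional cubes are cartesian, and we put $g = d+1-k$.\footnote{So $g = \lfloor d/2\rfloor + 1$, except for the upper odd conditions, where $g = \lfloor d/2\rfloor + 2$.}
Let $X$ be a simplicial object whose values are $m$-truncated, where $0 \leq m \leq \infty$ and $m=\infty$ means that nothing is assumed.
We prove the following.
\begin{itemize}
\item If $X$ satisfies the Segal condition and $m$ is finite, then $X$ is $(d{+}m{+}1)$-coskeletal.
\item If $X$ is $N$-coskeletal, then it satisfies the Segal condition if and only if it does so in the single dimension
\[
	\nu = \min\bigl\{\, N+g,\ \max\{N,\ d+m+2\} \,\bigr\}.
\]
\item For simplicial spaces both numbers are optimal, for all $m$ and $N$.\footnote{Optimality is asserted for $k\geq 1$. The three conditions with $k=0$ just say that $X$ is constant.}
\end{itemize}
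The proofs only use that the matching maps of $X$ in dimensions $k,\dots,d$ are $m$-truncated, and in this form the hypothesis is necessary: a higher Segal object is coskeletal if and only if these maps are truncated.
Theorem~\ref{thm main} collects the precise statements.
Hackney's theorem follows from the case $m=0$, $N=d+2$, where the condition in dimension $d+1$ turns out to be redundant.

The higher Segal conditions are due to Dyckerhoff and Kapranov \cite{DK,Dyckerhoff}, and we use the cubical description of them that comes from Walde's work \cite{Walde,HL}.
For the ordinary Segal condition, the link between coskeletality and truncated mapping spaces is familiar from the theory of truncated quasi-categories \cite{CL}; see \cite{Barkan} for a related finiteness phenomenon for operads.
Our proof of the bounds involving $m$ rests on the globular filtration of a simplex by boundaries of cyclic polytopes, which goes back to Kapranov and Voevodsky \cite{KV} (see \cite[\S4]{Dyckerhoff}).
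Each step in this filtration lowers the truncation level by one.
The examples that prove optimality are spaces of trivializations of a cocycle on $\Delta^e$ or $\partial\Delta^n$.

One consequence is a finite description of higher Segal objects in any $(m{+}1,1)$-category with finite limits (Corollary~\ref{cor finite data}).
Another is that the ordinary Segal condition is a misleading guide to the untruncated case.
An $N$-coskeletal simplicial space is Segal once it is so in dimension $N+1$, but for the $d$-Segal conditions one must go about $d/2$ dimensions past $N$.
For instance, there is a $3$-coskeletal simplicial groupoid which is $2$-Segal for squares and pentagons but not for hexagons.

\section{Simplicial conventions}

Throughout, $\CC$ is an $\infty$-category with finite limits\footnote{The Yoneda embedding preserves and reflects cartesian cubes, coskeletality and truncatedness of objects, so the first two assertions of the introduction hold without this assumption.} and $X \colon \Delta^\op \to \CC$ is a simplicial object.
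We evaluate $X$ on any nonempty finite totally ordered set $S$, and put $X_n = X([n])$.

\subsection{Complexes and horns}
A \emph{complex} on $S$ is a family $K$ of subsets of $S$, its \emph{faces}, which contains $\varnothing$ and is closed under passing to subsets.
We also regard $K$ as a simplicial subset of $\Delta^S$.
Let $X(K)$ be the limit of the $X(R)$ over the nonempty faces $R$ of $K$.
Then $X(\Delta^S) \simeq X(S)$ and
\begin{equation}\label{eq gluing}
	X(K \cup K') \simeq X(K) \times_{X(K\cap K')} X(K').
\end{equation}
For a nonempty subset $J \subseteq S$ we have the generalized horn
\[
	\Lambda_J = \Lambda^S_J = \{ R \subseteq S : J \not\subseteq R \} = \bigcup_{j\in J} \Delta^{S\setminus \{j\}}.
\]
If $J \neq S$, the map $X(S) \to X(\Lambda_J)$ is an equivalence exactly when the cube $U \mapsto X(S\setminus U)$, $U \subseteq J$, is cartesian.
We call this the \emph{cube of $J$}.

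\subsection{Coskeletality and truncation}
The \emph{matching maps} of $X$ are the restrictions
\[
	\mu_n \colon X_n \to X(\partial \Delta^n), \qquad n \geq 0.
\]
The object $X$ is \emph{$N$-coskeletal} if $\mu_n$ is an equivalence for all $n>N$; equivalently, $X$ is a right Kan extension of its restriction to $\Delta_{\leq N}^\op$.
It is \emph{coskeletal} if this holds for some $N \geq 0$.

A map in $\CC$ is \emph{$t$-truncated} if each functor $\map(c,-)$ takes it to a map of spaces with $t$-truncated fibers \cite[\S5.5.6]{HTT}.
For $t \leq -2$ we take this to mean that the map is an equivalence, and every map is $\infty$-truncated.
The $t$-truncated maps are closed under composition and base change, and include all maps between $t$-truncated objects.

\begin{lemma}\label{lem section}
If $ba$ is an equivalence and $b$ is $t$-truncated, then $a$ is $(t{-}1)$-truncated.
\end{lemma}
\begin{proof}
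We may work in spaces, where each fiber of $a$ is a path space in a fiber of $b$.
\end{proof}

\begin{lemma}\label{lem cells}
Let $K \subseteq K'$ be complexes.
If $\mu_p$ is $t$-truncated whenever $K'$ has a $p$-dimensional face not in $K$, then $X(K') \to X(K)$ is $t$-truncated.
\end{lemma}
\begin{proof}
Add the missing faces one at a time in order of dimension.
By \eqref{eq gluing}, each step is a base change of one of the given $\mu_p$.
\end{proof}

\section{Background: Higher Segal conditions and patterns}

The following notation lets us treat the four kinds of higher Segal condition together.
A \emph{pattern} is an alternating word $w = w_1 \cdots w_\ell$ of length $\ell \geq 2$ in the letters $\bl$ (black) and $\wh$ (white).
We write $\ell = d+2$, and let $k+1$ be the number of black letters and $g$ the number of white letters, so that
\[
	k+g = d+1.
\]
A \emph{placement} of $w$ in $S$ is a sequence $s_1 < \dots < s_\ell$ in $S$.
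It has a \emph{black set} $I(s) = \{s_a : w_a = \bl\}$ and a \emph{white set} $G(s) = \{s_a : w_a = \wh\}$.

\begin{definition}\label{def segal}
A simplicial object is \emph{$w$-Segal in dimension $n$} if the cube of $I(s)$ is cartesian for every placement $s$ of $w$ in $[n]$.
It is \emph{$w$-Segal} if this holds for all $n$.
\end{definition}

The condition is vacuous for $n\leq d$.
The black sets are the $(k{+}1)$-element subsets of $[n]$ without adjacent elements which omit $0$ if $w$ begins with $\wh$ and omit $n$ if $w$ ends with $\wh$.
So Definition~\ref{def segal} agrees, dimension by dimension, with the definition used in \cite{HL,Hackney}, according to the following dictionary.
\[
\begin{array}{l|c|c}
\text{condition} & w & g \\ \hline
\text{lower $(2k{-}1)$-Segal} & \bl\,\wh \cdots \wh\,\bl & k \\
\text{lower $2k$-Segal} & \wh\,\bl \cdots \wh\,\bl & k+1 \\
\text{upper $2k$-Segal} & \bl\,\wh \cdots \bl\,\wh & k+1 \\
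\text{upper $(2k{+}1)$-Segal} & \wh\,\bl \cdots \bl\,\wh & k+2
\end{array}
\]
For each $d\geq 0$, the two patterns of length $d+2$ thus give the upper and lower $d$-Segal conditions, and $\bl\wh\bl$ gives the ordinary Segal condition.
From now on $w$ is an arbitrary pattern, and $d$, $k$ and $g$ refer to it.

\begin{definition}
A subset $J \subseteq S$ is \emph{$w$-admissible}, or just \emph{admissible}, if there is a placement $s$ of $w$ with $I(s) \subseteq J \subseteq S \setminus G(s)$.
We call $s$ a \emph{witness} for $J$.
Two admissible sets are \emph{neighbors} if one is obtained from the other by adding an element.
\end{definition}

For $w = \bl\wh\bl$ the horns of admissible sets are the generalized inner horns, and for $d=2$ they are Feller's generalized $2$-Segal horns \cite{Feller}.

\begin{lemma}\label{lem neighbors}
\leavevmode
\begin{enumerate}
\item If $j\notin J$ and both $J$ and $J\cup\{j\}$ are admissible in $S$, then $J$ is admissible in $S\setminus\{j\}$.
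\item Any two admissible subsets of $S$ are joined by a chain of neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s$ and $t$ be witnesses for $J$ and $J\cup\{j\}$.
If either omits $j$, we are done.
Otherwise $j = s_a = t_b$ with $w_a = \wh$ and $w_b = \bl$, so $a\neq b$.
If $a>b$, then $s_1, \dots, s_b, t_{b+1}, \dots, t_\ell$ is a witness for $J$ omitting $j$.
If $a<b$, use $t_1,\dots,t_a,s_{a+1},\dots,s_\ell$.

(2) Let $S=[n]$.
The sets with a given witness $s$ form an interval in the power set of $S$, so are joined to each other.
If $s \neq (0,\dots,\ell-1)$, let $a$ be least with $s_a \neq a-1$, and obtain $s'$ from $s$ by replacing $s_a$ with $a-1$.
Since $a-1$ is not a term of $s$, the set $I(s) \cup I(s')$ has both $s$ and $s'$ as witnesses.
Repeating this step leads to the placement $(0,\dots,\ell-1)$.
\end{proof}

The next lemma extends Hackney's Wiggle Lemma \cite[Lemma 11]{Hackney}, itself based on \cite[Lemma 3.9]{HL}, from black sets to admissible sets.

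\begin{lemma}\label{lem wiggle}
Let $n \geq d+1$, and suppose $X$ is $w$-Segal in all dimensions below $n$.
If $J \subset J'$ are neighbors in $[n]$, then $X(\Lambda_{J'}) \to X(\Lambda_J)$ is an equivalence.
Consequently, given any admissible $J \subseteq [n]$, the object $X$ is $w$-Segal in dimension $n$ if and only if $X_n \to X(\Lambda_J)$ is an equivalence.
\end{lemma}
\begin{proof}
We induct on $n$.
Write $J' = J\cup\{j\}$ and $T = [n]\setminus\{j\}$.
Then $\Lambda_{J'} = \Lambda_J \cup \Delta^T$ and $\Lambda_J \cap \Delta^T = \Lambda^T_J$.
By Lemma~\ref{lem neighbors}(1), $J$ is admissible in $T$; in particular there are no neighbors when $n=d+1$.
By induction $X(T) \to X(\Lambda_J^T)$ is an equivalence, and the first claim follows from \eqref{eq gluing}.
The second follows from the first and Lemma~\ref{lem neighbors}(2), since black sets are admissible.
\end{proof}

\begin{remark}\label{rmk longer}
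Suppose the pattern $v$ contains $w$ as a subword, as it does whenever it is longer than $w$.
Then $v$-admissible sets are $w$-admissible.
So if $X$ is $w$-Segal in all dimensions below $n$, it is also $v$-Segal in those dimensions.
This is a dimensionwise form of \cite[Proposition 2.10]{Poguntke}.
\end{remark}

Degeneracies allow a single cube to control all lower dimensions.
Choose one white letter of $w$.
For $n\geq d+1$, replace it by a run of $n-d$ white letters, and let $I_n \subset [n]$ be the set of black positions in the resulting word of length $n+1$.
This is the black set of a placement of $w$.

\begin{lemma}\label{lem one cube}
If the cube of $I_n$ is cartesian, then $X$ is $w$-Segal in all dimensions up to and including $n$.
\end{lemma}
\begin{proof}
Let $d+1 \leq p \leq n$.
Including the shorter white run in the longer one, and then collapsing back, gives maps $[p] \to [n] \to [p]$ in $\Delta$ with composite the identity.
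They restrict to inverse bijections between $I_p$ and $I_n$, and carry the complements of these sets into one another.
Thus the cube of $I_p$ is a retract of the cube of $I_n$, so is cartesian.
Now apply Lemma~\ref{lem wiggle} for $p = d+1, \dots, n$ in turn.
\end{proof}

\section{The globular filtration}

Fix $n \geq d+1$.
Say that $R\subseteq [n]$ \emph{carries} a pattern $v$ if $R$ contains the black set of a placement of $v$ in $[n]$, and let $P_v$ be the complex of those subsets which do not carry $v$.
Then $P_w \subseteq \Lambda_J$ for each admissible $J$, and $P_w \subseteq P_v$ if $v$ is longer than $w$.
For example, $P_{\bl\wh\bl}$ is the spine of $\Delta^n$ and $P_{\wh\bl\wh}$ is its long edge.

In general $P_w$ is the upper or lower triangulation of the $d$-dimensional cyclic polytope on $[n]$.
From that point of view Lemma~\ref{lem spine} is a dimensionwise version of the comparison between cubes and triangulations in \cite{Walde}, and Lemma~\ref{lem globular} is the globularity of \cite{KV}.
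We give direct proofs, which do not use this identification.
It is important that the first assumes nothing in dimension $n$ itself.

\begin{lemma}\label{lem spine}
Suppose $X$ is $w$-Segal in all dimensions below $n$.
\begin{enumerate}
\item For each admissible $J \subseteq [n]$, the map $X(\Lambda_J) \to X(P_w)$ is an equivalence.
\item $X$ is $w$-Segal in dimension $n$ if and only if $X_n \to X(P_w)$ is an equivalence.
\item If $v$ is a pattern longer than $w$ and of length at most $n+1$, then $X(P_v) \to X(P_w)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem neighbors}(2) and~\ref{lem wiggle}, it is enough to prove (1) for one $J$.
For a placement $s$ of $w$, put
\[
	T(s) = \{s_1,\dots,s_\ell\} \cup \{x \in [n] : x > s_\ell\}.
\]
Call $s$ \emph{tight} if, for each $x \in [n] \setminus T(s)$, the first term of $s$ after $x$ is black.

The termwise minimum of two placements is a placement.
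So if $R \notin P_w$, there is a termwise least placement $s^R$ whose black set lies in $R$.
We claim that
\begin{equation}\label{eq intervals}
	s^R = s \quad\Longleftrightarrow\quad s \text{ is tight and } I(s) \subseteq R \subseteq T(s).
\end{equation}
Suppose $s^R = s$ and $x\notin T(s)$.
Replacing the first term of $s$ after $x$ by $x$ gives a smaller placement, whose black set cannot lie in $R$.
Hence that term is black and $x\notin R$, which proves one implication.
For the other, assume the right-hand side, so that $t = s^R$ satisfies $t \leq s$.
If $t\neq s$, let $a$ be least with $t_a < s_a$.
Then $t_a \notin T(s)$, and $s_a$ is the first term of $s$ after $t_a$.
Tightness gives $w_a = \bl$, so $t_a \in R \subseteq T(s)$, a contradiction.

By \eqref{eq intervals}, the intervals $\{R : I(s) \subseteq R \subseteq T(s)\}$ for tight $s$ partition the faces outside $P_w$.
Add these intervals to $P_w$ one at a time, in weakly decreasing order of $\sum_a s_a$.
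If $R \subseteq T(s)$ does not contain $I(s)$, then either $R\in P_w$, or $s^R \geq s^{T(s)} = s$ and $s^R \neq s$.
Either way, $R$ is present when we reach $s$.
So the step for $s$ attaches $\Delta^{T(s)}$ along $\Lambda^{T(s)}_{I(s)}$.
As $s$ is a placement in $T(s)$, the hypothesis and \eqref{eq gluing} show that $X$ takes this step to an equivalence if $T(s) \neq [n]$.
The only placement with $T(s)=[n]$ is $s = (0,\dots,\ell-1)$.
It comes last, and just before it the complex is $\Lambda_{I(s)}$.
This proves (1), and (2) follows by Lemma~\ref{lem wiggle}.

For (3), choose a $v$-admissible $J \subseteq [n]$.
By Remark~\ref{rmk longer}, part (1) applies to $J$ for both $v$ and $w$.
So in $X(\Lambda_J) \to X(P_v) \to X(P_w)$, the first map and the composite are equivalences.
\end{proof}

For $2 \leq q \leq n+1$, write $P_q$ and $P'_q$ for the complexes of the two patterns of length $q$, and set $D_q = P_q \cup P'_q$.

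\begin{lemma}\label{lem globular}
We have $D_{n+1} = \partial\Delta^n$, and $D_q = P_{q+1} \cap P'_{q+1}$ for $2 \leq q \leq n$.
\end{lemma}
\begin{proof}
The two patterns of length $n+1$ have one placement each, with complementary black sets.
So $[n]$ is the only set carrying both, which is the first claim.

For the second, we must show that $R$ carries both patterns of length $q$ if and only if it carries some pattern of length $q+1$.
The `if' direction is clear.
Conversely, let $s$ and $t$ be placements of the two patterns of length $q$ with black sets in $R$; note that $s_a$ and $t_a$ have opposite colors.
If $s\neq t$, we may assume $s_a < t_a$ for some $a$.
Then
\[
	s_1 < \dots < s_a < t_a < \dots < t_q
\]
has alternating colors, and its black terms lie in $R$.
If $s=t$, then all $q$ terms lie in $R$.
Insert any further element $x$ of $[n]$, and color the resulting sequence alternately so that $x$ is white.
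\end{proof}

\begin{definition}\label{def level}
Let $0 \leq m \leq \infty$.
We say that $X$ has \emph{level at most $m$} (relative to $w$) if the matching maps $\mu_k, \dots, \mu_d$ are $m$-truncated.
\end{definition}

This holds if $X_0, \dots, X_d$ are $m$-truncated, since $m$-truncated objects are closed under limits.
In particular, simplicial sets have level at most $0$.

\begin{proposition}\label{prop key}
Let $n\geq d+1$.
If $X$ has level at most $m < \infty$ and is $w$-Segal in all dimensions below $n$, then the map $X(\partial\Delta^n) \to X(P_w)$ is $(m+d+1-n)$-truncated.
\end{proposition}
\begin{proof}
We show by induction on $q = d+2, \dots, n+1$ that $X(D_q) \to X(P_w)$ is $(m+d+2-q)$-truncated.
The case $q=n+1$ is the proposition.

A face of $D_{d+2}$ outside $P_w$ carries $w$, so it has at least $k+1$ elements.
It has at most $d+1$ elements, since any larger set carries both patterns of length $d+2$.
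Thus the case $q=d+2$ follows from Lemma~\ref{lem cells}.

Suppose that $q \leq n$ and that $X(D_q) \to X(P_w)$ is $t$-truncated.
The composite $X(P'_{q+1}) \to X(D_q) \to X(P_w)$ is an equivalence by Lemma~\ref{lem spine}(3), so its first map is $(t{-}1)$-truncated by Lemma~\ref{lem section}.
By Lemma~\ref{lem globular},
\[
	X(D_{q+1}) \simeq X(P_{q+1}) \times_{X(D_q)} X(P'_{q+1}),
\]
so $X(D_{q+1}) \to X(P_{q+1})$ is $(t{-}1)$-truncated as well.
Composing with the equivalence $X(P_{q+1}) \to X(P_w)$ completes the step.
\end{proof}

\section{Coskeletality and level}

Proposition~\ref{prop key} gives both directions of the comparison between coskeletality and the Segal conditions.

\begin{theorem}\label{thm segal to cosk}
If $X$ is $w$-Segal and has level at most $m<\infty$, then $\mu_n$ is $(m+d-n)$-truncated for all $n\geq d+1$.
In particular, $X$ is $(d{+}m{+}1)$-coskeletal.
\end{theorem}
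\begin{proof}
The composite $X_n \to X(\partial\Delta^n) \to X(P_w)$ is an equivalence by Lemma~\ref{lem spine}(2).
Apply Proposition~\ref{prop key} and Lemma~\ref{lem section}.
\end{proof}

For $N \geq 0$ and $0\leq m\leq\infty$, put
\[
	\nu(N,m) = \min\bigl\{\, N+g,\ \max\{N,\ d+m+2\} \,\bigr\}.
\]
Note that $\nu(N,m) \geq N$, and that $\nu(N,m) \geq d+1$ if and only if $N\geq k$.

\begin{theorem}\label{thm cosk to segal}
Suppose $X$ is $N$-coskeletal and has level at most $m \leq \infty$.
If $X$ is $w$-Segal in dimension $\nu = \nu(N,m)$, then $X$ is $w$-Segal.
\end{theorem}
\begin{proof}
The condition holds in all dimensions up to $\nu$, by Lemma~\ref{lem one cube} if $\nu \geq d+1$ and vacuously otherwise.
Let $n > \max\{\nu, d\}$, and assume that it holds in all dimensions below $n$.
There are two cases.

Suppose $n > N+g$.
Choose a placement $s$ in $[n]$ and let $J = [n]\setminus G(s)$, an admissible set.
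The faces outside $\Lambda_J$ contain $J$, so have dimension at least $n-g > N$.
By Lemma~\ref{lem cells} the map $X_n \to X(\Lambda_J)$ is an equivalence, and Lemma~\ref{lem wiggle} applies.

Otherwise $n>N$ and $n \geq d+m+3$.
Then $\mu_n$ is an equivalence, and so is $X(\partial\Delta^n) \to X(P_w)$ by Proposition~\ref{prop key}.
Now Lemma~\ref{lem spine}(2) applies.
\end{proof}

Next we show that finite level is necessary in Theorem~\ref{thm segal to cosk}.

\begin{theorem}\label{thm cosk to level}
If $X$ is $w$-Segal and $N$-coskeletal, then $\mu_j$ is $(N-j-1)$-truncated for all $j \geq k$.
\end{theorem}
\begin{proof}
Applying the functors $\map(c,-)$, we may assume that $X$ is a simplicial space.
The claim holds for $j>N$, and we argue by descending induction.
Let $k \leq j \leq N$ and $t = N-j-2$, so that $t\geq -2$ and $\mu_p$ is $t$-truncated for all $p>j$.

Put $n = j+g \geq d+1$, choose a placement $s$ in $[n]$, and let $J = [n]\setminus G(s)$.
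This admissible set has $j+1$ elements.
Consider the restrictions
\[
	X_n \xrightarrow{\ a\ } X(\Lambda_J \cup \Delta^J) \xrightarrow{\ b\ } X(\Lambda_J).
\]
The composite is an equivalence by Lemma~\ref{lem wiggle}, and $a$ is $t$-truncated by Lemma~\ref{lem cells}.
Since $\Lambda_J \cap \Delta^J = \partial\Delta^J$, the map $b$ is a base change of $\mu_j$.

Let $y$ be a point of $X(J) = X_j$, and let $F$ be the fiber of $\mu_j$ over $\mu_j(y)$.
The inclusion $J \subseteq [n]$ has a retraction in $\Delta$, so $y$ is the restriction of some $x\in X_n$.
On fibers over $ba(x)$, the map $a$ induces the map $* \to F$ picking out $y$, which is therefore $t$-truncated.
In other words, the space of paths from $y$ to any point of $F$ is $t$-truncated.
As $y$ was arbitrary, all path spaces in all fibers of $\mu_j$ are $t$-truncated.
Hence $\mu_j$ is $(t{+}1)$-truncated.
\end{proof}

\section{Cocycles and optimality}

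In Sections~\ref{subsec construction} and~\ref{subsec examples} we assume $k\geq 1$, so that $w$ contains $\bl\wh\bl$.
The simplex $\Delta^r$ is the nerve of a poset.
So a map $\partial\Delta^p \to \Delta^r$ with $p\geq 2$ extends uniquely to $\Delta^p$, and by Lemma~\ref{lem wiggle} and Remark~\ref{rmk longer} the same is true of a map $\Lambda_J \to \Delta^r$ with $J \subseteq [p]$ admissible.

\subsection{Spaces of trivializations}\label{subsec construction}
Let $B \subseteq \Delta^r$ be a complex, and let $Q$ be a covariant functor from its poset of nonempty faces to abelian groups.
Given a map of simplicial sets $f\colon Z \to B$ and a simplex $z$ of $Z$, write $|z|$ for the vertex set of $f(z)$.
Let $C^j(Z;Q)$ be the group of functions $c$ which assign to each $j$-simplex $z$ an element $c(z) \in Q(|z|)$, and which vanish on degenerate simplices.
The coboundary is $\delta c(z) = \sum_i (-1)^i c(d_i z)$, each term being pushed forward to $Q(|z|)$.
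This cochain complex is contravariant in $Z$, and takes colimits over $B$ to limits and inclusions to surjections.
For $Z' \subseteq Z$, the kernel of restriction is denoted $C^*(Z,Z';Q)$.

Fix $N>k$ and a cocycle $\alpha \in C^N(B;Q)$.
Let $A(Z,f)$ be the simplicial abelian group associated by the Dold--Kan correspondence to the chain complex
\[
	C^k(Z;Q) \to C^{k+1}(Z;Q) \to \dots \to C^{N-1}(Z;Q),
\]
with the last term in degree $0$.
The coboundary defines a map from $A(Z,f)$ to the discrete group $C^N(Z;Q)$.
Let $E(Z,f)$ be the preimage of $f^*\alpha$.
It is a union of components of $A(Z,f)$, and it is nonempty exactly when $f^*\alpha$ is a coboundary.
We define a simplicial space $Y = Y(B,Q,N,\alpha)$ by
\[
	Y_p = \coprod_{\sigma \colon \Delta^p \to B} E(\Delta^p,\sigma).
\]
Each $Y_p$ is $(N-1-k)$-truncated.

\begin{lemma}\label{lem construction}
\leavevmode
\begin{enumerate}
\item For a complex $K$, there is a natural equivalence $Y(K) \simeq \coprod_{f\colon K\to B} E(K,f)$.
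\item If $p>N$, then $E(\Delta^p,\sigma) \to E(\partial\Delta^p,\sigma)$ is an isomorphism.
\item If $C^*(Z,Z';Q)$ is acyclic and is zero in degrees below $k$, then $E(Z,f) \to E(Z',f)$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z' \subseteq Z$, the map $A(Z,f) \to A(Z',f)$ is a surjection of simplicial groups, hence a Kan fibration.
So is its restriction $E(Z,f) \to E(Z',f)$ to unions of components.
The functor $K \mapsto \coprod_f E(K,f)$ is the strict limit of its values on the nonempty faces of $K$, and it takes inclusions to Kan fibrations.
The diagram of these values is thus Reedy fibrant, and its limit is a homotopy limit.
This proves (1).
Part (2) holds because $E$ only involves cochains of degree at most $N$.

For (3), let $c'$ be a vertex of $E(Z',f)$, and extend it to some $c\in C^{N-1}(Z;Q)$.
Then $\delta c - f^*\alpha$ is a relative cocycle, so equals $\delta b$ for a relative cochain $b$, and $c-b$ is a vertex of $E(Z,f)$ over $c'$.
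The fiber over $c'$ is therefore a translate of the simplicial group associated to
\[
	C^k(Z,Z';Q) \to \dots \to C^{N-2}(Z,Z';Q) \to \ker\bigl(\delta \text{ on } C^{N-1}(Z,Z';Q)\bigr).
\]
This complex is acyclic, so the fibration has contractible fibers.
\end{proof}

We will apply (3) in the following setting.
Let $\sigma \colon \Delta^p \to B$ be a simplex, viewed as a monotone map $[p]\to[r]$.
Let $s$ be a placement of $w$ in $[p]$, and put $G = G(s)$ and $J = [p]\setminus G$.
We abbreviate
\[
	C^*(\sigma,s;Q) = C^*(\Delta^p,\Lambda_J;Q).
\]
This is zero in degrees below $k$, as $|J| \geq k+1$.
It is a total complex of the cube
\[
	U \mapsto Q(\sigma(J\cup U)), \qquad U \subseteq G,
\]
so it is acyclic if all edges of this cube in some direction $x\in G$ are isomorphisms.
If $x\in G$ is not alone in its fiber under $\sigma$, then that fiber contains an element adjacent to $x$.
Such an element lies in $J$, so the edges in direction $x$ are identities.
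Therefore
\begin{equation}\label{eq alone}
	\text{$C^*(\sigma,s;Q)$ is acyclic unless $\sigma^{-1}(\sigma(x)) = \{x\}$ for all $x\in G$.}
\end{equation}

\begin{lemma}\label{lem Y segal}
Suppose $C^*(\sigma,s;Q)$ is acyclic for all simplices $\sigma$ of $B$ and all placements $s$.
If $B = \Delta^r$, then $Y$ is $w$-Segal.
If $B=\partial\Delta^r$, then $Y$ is $w$-Segal in all dimensions below $r$.
\end{lemma}
\begin{proof}
Let $J \subseteq [p]$ be as above, with $p<r$ in the second case.
Each map $\Lambda_J \to B$ extends uniquely to a $p$-simplex of $\Delta^r$, and this simplex lies in $B$.
By Lemma~\ref{lem construction}(1) and (3), $Y_p \to Y(\Lambda_J)$ is an equivalence.
Conclude by Lemma~\ref{lem wiggle} and induction on $p$.
\end{proof}

\subsection{The examples}\label{subsec examples}
The first family shows that Theorem~\ref{thm segal to cosk} is optimal (take $e=d$), as is the bound of Theorem~\ref{thm cosk to level} for each of $\mu_k,\dots,\mu_d$.

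\begin{proposition}\label{prop first family}
Let $k \leq e \leq d$ and $0 \leq m < \infty$.
There is a $w$-Segal space with $m$-truncated values which is $(e{+}m{+}1)$-coskeletal but not $(e{+}m)$-coskeletal, and whose matching map $\mu_e$ is not $(m{-}1)$-truncated.
\end{proposition}
\begin{proof}
Take $B = \Delta^e$, with $Q([e]) = \ZZ$ and $Q(R)=0$ for $R\neq [e]$.
Let $N = e+m+1$ and $\alpha=0$.
All cochains of degree less than $e$ vanish, so the values of $Y$ are $m$-truncated.
By Lemma~\ref{lem construction}(1) and (2), $Y$ is $N$-coskeletal.

If each white term of a placement is alone in its fiber under a monotone map $\sigma$, then $\sigma$ is injective on all $d+2$ terms.
This cannot happen for a map to $[e]$.
So $Y$ is $w$-Segal by \eqref{eq alone} and Lemma~\ref{lem Y segal}.

Over the identity of $\Delta^e$, the space $E(\partial\Delta^e)$ is a point and $E(\Delta^e)$ is a $K(\ZZ,m)$.
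Hence $\mu_e$ is not $(m{-}1)$-truncated, and by Theorem~\ref{thm cosk to level}, $Y$ is not $(e{+}m)$-coskeletal.
\end{proof}

For the optimality of Theorem~\ref{thm cosk to segal} we need simplicial spaces which \emph{first fail in dimension $n$}, meaning that they are $w$-Segal in all dimensions below $n$ but not in dimension $n$.
Two simplicial sets cover the extreme cases.

\begin{lemma}\label{lem discrete examples}
For $n\geq d+1$, the simplicial set $\partial\Delta^n$ is $n$-coskeletal and first fails in dimension $n$.
The simplicial set $\Lambda_{I_{d+1}} \subset \Delta^{d+1}$ is $k$-coskeletal and first fails in dimension $d+1$.
\end{lemma}
\begin{proof}
Both have the form $\Lambda_V \subset \Delta^n$ with $|V| \geq 2$, where $V=[n]$ in the first case and $n = d+1$, $V=I_n$ in the second.
For $p \geq |V|$, a map $\partial\Delta^p \to \Lambda_V$ extends uniquely to a simplex of $\Delta^n$.
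If the vertex set of this simplex contained $V$, so would that of one of its proper faces.
Hence the simplex lies in $\Lambda_V$, and $\Lambda_V$ is $(|V|{-}1)$-coskeletal.

In dimensions below $n$, the first example agrees with $\Delta^n$, and for the second the Segal condition is vacuous.
In dimension $n$, the inclusion $\Lambda_{I_n} \to \Lambda_V$ has no filler, since its only filler in $\Delta^n$ is the identity.
\end{proof}

The defect of $\partial\Delta^n$ is its one unfilled boundary in dimension $n$.
We remove this boundary by passing to trivializations of a cocycle which is essential on $\partial\Delta^n$ but zero on an admissible horn.
Constant coefficients only provide such a cocycle in degree $n-1$.
The point of the next proof is to find coefficients which provide one in degree $n-g$ while keeping the Segal condition below dimension $n$.

\begin{proposition}\label{prop second family}
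For each $n \geq d+2$, there is an $(n{-}g)$-coskeletal simplicial space with $(n{-}d{-}2)$-truncated values which first fails in dimension $n$.
\end{proposition}
\begin{proof}
We take $B=\partial\Delta^n$ and $N = n-g$.
Then $N \geq k+1 \geq 2$ and $N-1-k = n-d-2$, which gives the claim about truncation for any choice of $Q$ and $\alpha$.

\emph{The coefficients.}
For $R\subseteq [n]$, consider the cochain complexes
\[
	L(R) = \bigl( \ZZ \xrightarrow{\ \mathrm{diag}\ } \ZZ^{[n]\setminus R} \bigr),
	\qquad
	M(R) = L(R)^{\otimes (g-1)},
\]
where $L(R)$ sits in degrees $0$ and $1$, and $M(R) = \ZZ$ if $g=1$.
Coordinate projections make them covariant in $R$.
We have $M([n]) = \ZZ$ in degree $0$.
If $R\neq [n]$, the diagonal is split injective, so the cohomology of $M(R)$ is concentrated in the top degree $g-1$.
Let $Q(R)$ be this cohomology group.
Define cochains with coefficients in $M$ by taking total complexes.
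The projection of $M(R)$ onto its top cohomology is a natural quasi-isomorphism for $R\neq[n]$, so for pairs over $\partial\Delta^n$ there are natural isomorphisms
\begin{equation}\label{eq shift}
	H^{j+g-1}(Z,Z';M) \cong H^{j}(Z,Z';Q).
\end{equation}

\emph{The Segal condition below $n$.}
For $V\subseteq[n]$, let $\chi_V(R)$ be $\ZZ$ if $R\cap V=\varnothing$ and $0$ otherwise, with identity maps between the nonzero values.
The terms of $L$ are $\chi_\varnothing$ and $\bigoplus_{v \in [n]}\chi_{\{v\}}$, and $\chi_V\otimes\chi_{V'} = \chi_{V\cup V'}$.
So each term of $M$ is a finite sum of functors $\chi_V$ with $|V| \leq g-1$.

For such $V$, the complex $C^*(\sigma,s;\chi_V)$ is acyclic for every simplex $\sigma$ of $\Delta^n$ and every placement $s$.
Indeed, by \eqref{eq alone} we may assume that $\sigma$ is injective on $G(s)$.
This set has $g$ elements, so $\sigma(x)\notin V$ for some $x\in G(s)$, and the edges in direction $x$ are identities.
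As $M$ is bounded, we conclude that
\begin{equation}\label{eq acyclic}
	\text{$C^*(\sigma,s;M)$ is acyclic for all simplices $\sigma$ of $\Delta^n$ and all $s$.}
\end{equation}
By \eqref{eq shift} and Lemma~\ref{lem Y segal}, $Y$ is $w$-Segal in all dimensions below $n$, whatever $\alpha$ we choose.

\emph{The cocycle.}
Choose a placement $s$ in $[n]$ and let $J=[n]\setminus G(s)$.
For $\sigma$ the identity, \eqref{eq acyclic} says that $H^*(\Delta^n,\Lambda_J;M)=0$.
The long exact sequence of the triple $(\Delta^n,\partial\Delta^n,\Lambda_J)$ then gives
\[
	H^{n-1}(\partial\Delta^n,\Lambda_J;M) \cong H^n(\Delta^n,\partial\Delta^n;M) = H^0(M([n])) = \ZZ.
\]
Moreover, the isomorphism $H^*(\Delta^n;M) \to H^*(\Lambda_J;M)$ factors through $H^*(\partial\Delta^n;M)$.
So restriction from $\partial\Delta^n$ to $\Lambda_J$ is surjective on cohomology, and hence $H^*(\partial\Delta^n,\Lambda_J;M) \to H^*(\partial\Delta^n;M)$ is injective.
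Since $n-1 = N+g-1$, \eqref{eq shift} provides a cocycle $\alpha\in C^N(\partial\Delta^n;Q)$ which vanishes on $\Lambda_J$ and is not a coboundary on $\partial\Delta^n$.
We use this $\alpha$ to define $Y$.

\emph{Failure in dimension $n$.}
The summand of $Y(\Lambda_J)$ indexed by the inclusion $\Lambda_J\to\partial\Delta^n$ is nonempty, as $\alpha$ vanishes on $\Lambda_J$.
This inclusion does not extend to an $n$-simplex of $\partial\Delta^n$, so $Y_n \to Y(\Lambda_J)$ misses that summand.
By Lemma~\ref{lem wiggle}, $Y$ is not $w$-Segal in dimension $n$.

\emph{Coskeletality.}
Let $p>N$.
A map $f\colon\partial\Delta^p\to\partial\Delta^n$ has a unique extension $\sigma\colon\Delta^p\to\Delta^n$.
If $\sigma$ is not surjective, it lies in $\partial\Delta^n$, and $\mu_p$ is an equivalence over the summand $E(\partial\Delta^p,f)$ by Lemma~\ref{lem construction}(2).
If $\sigma$ is surjective, it is the identity, because none of its proper faces is surjective.
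The summand $E(\partial\Delta^p,f)$ is then empty, since $\alpha$ is not a coboundary.
Thus $\mu_p$ is an equivalence.
\end{proof}

\subsection{The main theorem}
We now allow $k=0$ again, and assemble the results.

\begin{theorem}\label{thm main}
Let $d\geq 0$, let $w$ be the pattern of the upper or the lower $d$-Segal condition, and let $0\leq m\leq\infty$ and $N\geq 0$.
Put $\nu = \min\{N+g,\max\{N,d+m+2\}\}$.
Let $X$ be a simplicial object in an $\infty$-category with finite limits.
\begin{enumerate}
\item If $X$ is $w$-Segal, then it is coskeletal if and only if it has finite level.
If its level is at most $m<\infty$, for instance if its values are $m$-truncated, then it is $(d{+}m{+}1)$-coskeletal.
\item If $X$ is $N$-coskeletal and has level at most $m$, then it is $w$-Segal if and only if it is $w$-Segal in dimension $\nu$.
This is automatic if $N<k$, and otherwise it holds if and only if the cube of $I_\nu$ is cartesian.
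\item Suppose $k\geq 1$.
If $m<\infty$, there is a $w$-Segal space with $m$-truncated values which is not $(d{+}m)$-coskeletal.
If $N\geq k$, there is an $N$-coskeletal simplicial space with $m$-truncated values which is $w$-Segal in all dimensions below $\nu$ but not in dimension $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorems~\ref{thm segal to cosk} and~\ref{thm cosk to level}, and part (2) is Theorem~\ref{thm cosk to segal} together with Lemma~\ref{lem one cube}.
The first claim of (3) is the case $e=d$ of Proposition~\ref{prop first family}.
For the second, recall that $\nu\geq N$ and $\nu\geq d+1$.
If $\nu=N$, take $\partial\Delta^N$ and use Lemma~\ref{lem discrete examples}.
If $\nu=d+1$, take the $k$-coskeletal example from the same lemma.
In the remaining case $\nu > N$ and $\nu \geq d+2$.
Then $\nu-g\leq N$ and $\nu-d-2\leq m$, so Proposition~\ref{prop second family} with $n=\nu$ provides the example.
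\end{proof}

\begin{corollary}\label{cor finite data}
Let $\CC$ have finite limits and $m$-truncated mapping spaces, with $0\leq m<\infty$, and put $n=d+m+2$.
Restriction is an equivalence from the $\infty$-category of $w$-Segal objects in $\CC$ to the $\infty$-category of those functors $\Delta_{\leq n}^\op\to\CC$ for which the cube of $I_n$ is cartesian.
\end{corollary}
\begin{proof}
Right Kan extension identifies functors on $\Delta_{\leq n}^\op$ with $n$-coskeletal simplicial objects.
Every simplicial object in $\CC$ has level at most $m$, and $\nu(n,m)=n$.
Now apply parts (1) and (2) of Theorem~\ref{thm main}.
\end{proof}

\begin{remark}
The counterexample in \cite[Remark 26]{Hackney} to the recognition criterion is $(d{+}2)$-coskeletal.
One might still hope that a $(d{+}1)$-coskeletal simplicial space which is $w$-Segal in dimensions $d+1$ and $d+2$ is $w$-Segal.
Since $\nu(d+1,\infty) = d+1+g$, the only pattern with $k\geq1$ for which this is true is the one with $g=1$, the ordinary Segal condition.
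For all the others $\nu(d+1,1)=d+3$, so it fails already for simplicial $1$-types.
When $d$ is even, the upper and lower patterns have the same $k$ and $g$, hence the same coefficients $Q$ in Proposition~\ref{prop second family}, and the example satisfies both conditions below dimension $n$.
The case $d=2$, $n=5$ is the simplicial groupoid mentioned in the introduction.
\end{remark}

\end{document}
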